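\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bE{\mathbb{E}}
\def\bP{\mathbb{P}}
\def\bR{\mathbb{R}}
\def\cC{\mathcal{C}}
\def\sa{\mathsf{a}}
\def\ep{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}

\title{Wiener-Hopf Factorization for Time-Inhomogeneous L\'evy Processes:\\ the Sharp Regularity in Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize
\begin{tabular}{l@{} p{350pt}}
\hline \\[-.2em]
\textsc{Abstract}: \ & For a L\'evy process, the joint law of the supremum, its time and the terminal value is a product of two factors integrated against $dt$. We determine how regularly the L\'evy triplet must depend on time for this factorization to persist. The frozen L\'evy processes are only required to take each sign with probability bounded away from zero at small times. Their L\'evy measures need no density, scaling property or moment. We prove that the factorization holds when the modulus of continuity of the triplet is square-Dini. When it is Dini, the factors are limits of first passage probabilities, normalized by the classical Wiener-Hopf factors of the frozen processes. Both conditions are sharp. In particular, every concave modulus that is not square-Dini admits a symmetric stable-like process for which the time of the supremum has a singular law. \\[0.5em]
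\textsc{Keywords:} \ & Time-inhomogeneous L\'evy process, Wiener-Hopf factorization, time of the supremum, square-Dini condition, concentration function. \\
\textsc{MSC2020:} \ & 60G51, 60G30, 60E07, 47A68 \\[1em]
\hline
\end{tabular}
}

\section{Introduction}

This paper determines how regularly the characteristics of a time-inhomogeneous L\'evy process must vary for the process to have a Wiener-Hopf factorization. To explain the question, we begin with the time-homogeneous case.

For a real-valued c\`adl\`ag process $X$ and an interval $J=[s,u]$, let
\[
A_J:=\sup_J X-X_s,\qquad B_J:=\sup_J X-X_u ,
\]
and let $G_J$ be the first $t\in J$ at which $X_t\vee X_{t-}=\sup_JX$.

\begin{theorem}[\cite{GP}; {\cite[Theorem 6]{Cha}}]\label{thm:hom}
Let $X$ be a L\'evy process for which $0$ is regular for both open half-lines. There are finite measures $q^\pm_t$, $t>0$, on $\bR_+:=[0,\infty)$ such that, for $J=[0,T]$,
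\begin{equation}\label{eq:hom}
\bP(G_J\in dt,\,A_J\in dx,\,B_J\in dy)=q^+_t(dx)\,q^-_{T-t}(dy)\,dt .
\end{equation}
\end{theorem}

Laplace and Fourier transforms of \eqref{eq:hom} give the familiar factorization of the characteristic exponent and the classical identities for passage times.

The counterpart of this theory for finite Markov chains is due to Barlow, Rogers and Williams \cite{BRW}. Bielecki, Cheng, Cialenco and Gong \cite{BCCG} extended it to time-inhomogeneous chains, for which it suffices that the generator be bounded and continuous in time. Bielecki, Cheng and Gong \cite{BCG} then set the objective of factorizing time-inhomogeneous L\'evy processes. They obtained an identity of Wiener-Hopf type for Brownian motion with time-dependent coefficients, under a range condition which they verified for piecewise constant coefficients. Formulas like \eqref{eq:hom} for Brownian motion with a nonlinear drift go back to Groeneboom \cite{Gro}. The existence of a density for the \emph{value} of the supremum of time-inhomogeneous jump diffusions is studied in \cite{NS}.

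That a Markov path splits at its supremum into conditionally independent pieces is classical \cite{Mai,Mil,Kas}. The difficulty in extending \eqref{eq:hom} lies in the measure $dt$. Splitting produces an unknown measure on the time axis, and in the homogeneous case stationarity forces it to be Lebesgue measure. Without stationarity, the small jumps of every scale can distort it.

We show that these distortions accumulate like the factors of a Riesz product. Let $\omega$ be the modulus of continuity of the L\'evy triplet. If $\int_{0+}\omega(\rho)^2d\rho/\rho<\infty$, the factorization holds. If $\int_{0+}\omega(\rho)\,d\rho/\rho<\infty$, the factors can be identified by means of the frozen L\'evy processes. Neither condition can be weakened. Thus continuity, which is enough for Markov chains, is not enough for L\'evy processes. The same square-Dini threshold is known for the absolute continuity of elliptic measure \cite{CFK,FJK}, and that analogy guided this work.

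The main technical step is Lemma \ref{lem:tame}. It shows that the joint distribution function of the process and its infimum depends smoothly on the triplet, even when all the laws involved are singular. Its proof combines Arak's inverse theorem for concentration functions \cite{AZ} with Bernstein's method of deducing smoothness from a rate of approximation.

\section{Setup and the main goal of the paper}\label{sec:setup}

\subsection{Preliminaries}

A \emph{signed triplet} $N=(\beta,\Sigma,\nu)$ consists of two real numbers and a signed Radon measure on $\bR\setminus\{0\}$ with $\int(1\wedge y^2)|\nu|(dy)<\infty$. Its exponent is
\[
\psi^N(\xi):=-i\beta\xi+\tfrac12\Sigma\xi^2+\int\big(1-e^{i\xi y}+i\xi y\1_{\{|y|\le1\}}\big)\nu(dy).
\]
It is a \emph{L\'evy triplet} if $\Sigma\ge0$ and $\nu\ge0$. We call a L\'evy triplet \emph{two-sided} if its L\'evy process $Z$ satisfies
\[
\liminf_{v\downarrow0}\bP(Z_v>0)>0\qquad\text{and}\qquad\liminf_{v\downarrow0}\bP(Z_v<0)>0 .
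\]
The size of $N$ relative to a L\'evy triplet $L$ is
\[
\|N\|_L:=\sup_{\xi\in\bR}\frac{\frac12|\Sigma|\xi^2+\int(1-\cos\xi y)|\nu|(dy)+|\Im\psi^N(\xi)|}{1+\Re\psi^L(\xi)} .
\]
We consider L\'evy triplets $(L_t)_{t\in[0,1]}$, with exponents $\psi_t$, subject to the following standing assumption.

\begin{assumption}\label{ass}
For every $t\in[0,1]$:
\begin{itemize}
\item[(i)] $L_t$ is two-sided;
\item[(ii)] $\omega_t(\rho):=\sup_{|u-t|\le\rho}\|L_u-L_t\|_{L_t}\to0$ as $\rho\downarrow0$.
\end{itemize}
\end{assumption}

The sets of Dini points and of square-Dini points are $D_1\subset D_2$, where
\[
D_p:=\Big\{t\in(0,1):\ \int_{0+}\omega_t(\rho)^p\,\frac{d\rho}{\rho}<\infty\Big\}.
\]

\begin{remark}
The following families satisfy (i), and for them $\omega_t$ is controlled by familiar quantities.
\begin{itemize}
\item Let $L_t=(0,0,\sa(t,y)\nu(dy))$, where $\nu$ is an \emph{arbitrary} infinite symmetric L\'evy measure, and $\sa$ is even in $y$ and lies between two positive constants. Then $\|L_u-L_t\|_{L_t}\le C\sup_y|\sa(u,y)-\sa(t,y)|$.
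\item Let $\Sigma_t\ge c>0$, with arbitrary drifts and jumps. Then $\|L_u-L_t\|_{L_t}$ is at most a constant times $|\beta_u-\beta_t|+|\Sigma_u-\Sigma_t|+\int(1\wedge y^2)|\nu_u-\nu_t|(dy)$.
\item For non-monotone strictly stable triplets of a fixed index, and for driftless variance gamma triplets, $\|L_u-L_t\|_{L_t}$ is locally Lipschitz in the parameters.
\end{itemize}
Processes dominated by their drift at small times, and stable triplets of varying index, are not covered.
\end{remark}

\subsection{The process and its passage operators}

Let $X$ be the c\`adl\`ag process with independent increments such that $\bE e^{i\xi(X_u-X_s)}=\exp(-\int_s^u\psi_v(\xi)dv)$. For $x\ge0$ and $s\le t\le u$, define
\begin{align*}
K^-_{t,u}g(x)&:=\bE\big[g(x-X_u+X_t);\,A_{[t,u]}\le x\big],\\
K^+_{s,t}g(x)&:=\bE\big[g(x+X_t-X_s);\,B_{[s,t]}\le x\big].
\end{align*}
Thus $K^-_{t,u}1(x)$ is the probability that $X-X_t$ does not pass above $x$ during $[t,u]$, and $K^+$ is the same object with time running backwards. We write $\mu$ for the law of $G_{[0,1]}$.

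The L\'evy process $Z^t$ with triplet $L_t$ is the \emph{frozen process} at $t$. If $\mathbf e$ is an independent exponential time of mean one, then
\[
V^-_t(x):=\bP\Big(\sup_{[0,\mathbf e]}Z^t\le x\Big),\qquad V^+_t(x):=\bP\Big(-\inf_{[0,\mathbf e]}Z^t\le x\Big)
\]
are the distribution functions of its classical Wiener-Hopf factors.

\subsection{The main goal of the paper}

We say that $X$ \emph{admits a Wiener-Hopf factorization} if there are finite measures $U^+_{s,t}$ and $U^-_{t,u}$ on $\bR_+$, measurable in $t$, such that for every $J=[s,u]\subset[0,1]$,
\begin{equation}\label{eq:WH}
\bP(G_J\in dt,\,A_J\in dx,\,B_J\in dy)=U^+_{s,t}(dx)\,U^-_{t,u}(dy)\,dt .
\end{equation}
Since $X_u-X_s=A_J-B_J$, this implies
\[
\exp\Big(-\int_s^u\psi_v(\xi)\,dv\Big)=\int_s^u\Big(\int e^{i\xi x}U^+_{s,t}(dx)\Big)\Big(\int e^{-i\xi y}U^-_{t,u}(dy)\Big)dt .
\]
In other words, $(\psi_s(\xi)-\partial/\partial s)^{-1}$ is a product of two Volterra operators, holomorphic in the upper and in the lower half-plane respectively. We want to know when \eqref{eq:WH} holds and what the factors are.

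\section{Main Results}

Assumption \ref{ass} is in force throughout. The first theorem is preparatory. It gives the splitting at the supremum an explicit form, with $\mu$ in place of $dt$.

\begin{theorem}\label{thm:split}
For all $0\le s<t<u\le1$, the weak limits
\[
n^+_{s,t}:=\lim_{x\downarrow0}\frac{K^+_{s,t}(x,\cdot)}{K^+_{0,t}1(x)},\qquad
n^-_{t,u}:=\lim_{x\downarrow0}\frac{K^-_{t,u}(x,\cdot)}{K^-_{t,1}1(x)}
\]
exist and are nonzero finite measures. The measure $\mu$ has no atoms, and for $J=[s,u]$,
\[
\bP(G_J\in dt,\,A_J\in dx,\,B_J\in dy)=n^+_{s,t}(dx)\,n^-_{t,u}(dy)\,\mu(dt).
\]
\end{theorem}

\begin{theorem}\label{thm:ac}
The measure $\mu$ is equivalent to Lebesgue measure on $D_2$. In particular, if $D_2=(0,1)$, then $X$ admits a Wiener-Hopf factorization.
\end{theorem}

\begin{theorem}\label{thm:dini}
For every $t\in D_1$ and $0\le s<t<u\le1$, the weak limits
\[
U^+_{s,t}:=\lim_{x\downarrow0}\frac{K^+_{s,t}(x,\cdot)}{V^+_t(x)},\qquad
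U^-_{t,u}:=\lim_{x\downarrow0}\frac{K^-_{t,u}(x,\cdot)}{V^-_t(x)}
\]
exist and are nonzero finite measures. With these factors, \eqref{eq:WH} holds on $\{t\in D_1\}$.
\end{theorem}

\begin{theorem}\label{thm:sharp}
Let $\omega$ be concave and increasing on $[0,1]$, with $\omega(0)=\omega(0+)=0$.
\begin{itemize}
\item[(i)] Suppose that $\int_{0+}\omega(\rho)^2d\rho/\rho=\infty$, and let $\alpha\in(0,2)$. There is a smooth function $\sa:[0,1]\times(\bR\setminus\{0\})\to[\frac12,2]$, even in $y$, with
\[
|\sa(t,y)-\sa(s,y)|\le\omega(|t-s|),\qquad \lim_{y\to0}\sup_t|\sa(t,y)-1|=0,
\]
such that for $L_t=(0,0,\sa(t,y)|y|^{-1-\alpha}dy)$ the law of every $G_J$ is singular. Hence $X$ admits no Wiener-Hopf factorization.
\item[(ii)] Suppose that $\int_{0+}\omega(\rho)\,d\rho/\rho=\infty$. There is a family satisfying Assumption \ref{ass}, with $\omega_t\le C\omega$ for all $t$, such that $K^-_{1/2,1}1(x)/V^-_{1/2}(x)\to0$ as $x\downarrow0$.
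\end{itemize}
\end{theorem}

Consequently, all families with $\omega_t=O(\omega)$ admit a Wiener-Hopf factorization \emph{if and only if} $\omega$ is square-Dini. The proofs are given in Section \ref{sec:proofs}.

\begin{remark}
For a constant two-sided family, Theorem \ref{thm:dini} gives back \eqref{eq:hom}. For $L_t=(0,\Sigma_t,0)$ we have $V_t^\pm(x)\sim x\sqrt{2/\Sigma_t}$, and so $U^-_{t,u}(\bR_+)=(\Sigma_t/\pi\!\int_t^u\Sigma_v\,dv)^{1/2}$. This yields the time-changed arcsine law. Up to the normalization, $U^-_{t,u}(\bR_+)$ is the function $\gamma^+(t,u)$ of \cite{BCG}. It is observed in \cite{BCCG} that factorizing each frozen generator does not solve the inhomogeneous problem. Theorem \ref{thm:dini} shows that the frozen factors do supply the correct normalization.
\end{remark}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Auxiliary families of triplets}

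Fix a two-sided triplet $L^0=(\beta^0,\Sigma^0,\nu^0)$, with exponent $\psi^0$ and L\'evy process $X^0$, and write $\|\cdot\|=\|\cdot\|_{L^0}$. Let $\cC_\eta$ be the class of measurable families $(L_u)_{u\in\bR}$ of L\'evy triplets with $\sup_u\|L_u-L^0\|\le\eta$. The process of such a family is again denoted by $X$, and we put
\[
K_{a,b}g(x):=\bE\Big[g(x+X_b-X_a);\ x+\inf_{[a,b]}(X-X_a)\ge0\Big].
\]
Then $K^-$ is the operator $K$ of $-X$, and $K^+$ is the operator $K$ of the family read in reverse order. Reversal preserves $\cC_\eta$, and the mirror image of a two-sided triplet is two-sided. So every statement about $K$ applies to $K^\pm$.

Time and space scales are related by
\[
h(x):=\frac{\Sigma^0}{x^2}+\int\Big(1\wedge\frac{y^2}{x^2}\Big)\nu^0(dy),\qquad
\Phi(x):=\frac1{h(x\wedge1)},\qquad r(t):=\sup\{x:\Phi(x)\le t\}.
\]
A compound Poisson process with drift is not two-sided, so $\Phi(0):=\Phi(0+)=0$. The function $\Phi$ is continuous, and strictly increasing on $[0,1]$. For $\lambda\ge1$,
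\[
\Phi(\lambda x)\le\lambda^2\Phi(x),\qquad r(\lambda t)\ge\sqrt\lambda\,r(t),\qquad \Phi(x+y)\le4\Phi(x)+4\Phi(y).
\]
We write $Q(Z;\rho):=\sup_x\bP(x\le Z\le x+\rho)$. The positive constants $c,C,\delta$ may change from line to line. They depend on $L^0$, but not on the family in $\cC_\eta$.

If $L-L'=(\beta,\Sigma,\nu)$ has norm at most $\ep$, let $N^-:=(0,|\Sigma|,|\nu|(dy)+|\nu|(-dy))$ and $N^+:=N^-+L-L'$. These are L\'evy triplets, and
\begin{equation}\label{eq:dec}
L+N^-=L'+N^+,\qquad\|N^\pm\|\le3\ep .
\end{equation}

\begin{lemma}\label{lem:basic}
There are $\gamma\in(0,1)$ and $C_0$ with the following property. For every $R\ge8$ there are $\eta\in(0,\frac14]$ and $H\in(0,\frac12]$, with $2RH<\Phi(1)$, such that for every family in $\cC_\eta$, every $J=[a,b]$ of length $t\le2H$, and $0<s\le t$:
\begin{itemize}
\item[(a)] $\bP(\Phi(\sup_J|X-X_a|)>\lambda t)\le C_0/\lambda$ for all $\lambda>0$;
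\item[(b)] $\bP(\pm(X_b-X_a)\ge r(Rt))\ge c$ and $K_{a,b}\1_{[r(Rt),\infty)}\ge c\,K_{a,b}1$;
\item[(c)] $c(s/t)^\gamma\le K_{a,b}1(r(s))\le C(s/t)^\delta$;
\item[(d)] $Q(X_b-X_a;r(s))+Q(\inf_J(X-X_a);r(s))\le C(s/t)^\delta$.
\end{itemize}
\end{lemma}

The proof is in Appendix \ref{app:A}. We fix $R\ge8$ so large that
\begin{equation}\label{eq:R}
\bE[V^\gamma;V>R]\le\tfrac12\quad\text{whenever}\quad\bP(V>4+4\lambda)\le2C_0/\lambda\ \text{ for all }\lambda>0,
\end{equation}
and take the corresponding $\eta$ and $H$. We are free to decrease $H$.

We record two consequences. Call
\begin{equation}\label{eq:elem}
\bP\Big(\inf_J(X-X_a)\ge-x,\ X_b-X_a\ge y\Big)
\end{equation}
an \emph{elementary probability}. By (d), it has the following stability property.
\begin{itemize}
\item[(S)] If the infimum and the increment are modified by at most $r(\lambda t)$ outside an event of probability $\lambda\le1$, then \eqref{eq:elem} changes by at most $C\lambda^\delta$.
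\end{itemize}
Next, let $W_t(y):=(1+\Phi(|y|)/t)^\gamma$. By (a) and the strong Markov property at the passage time of $X-X_a$ above $r(\lambda t)$, we have $\bP(\Phi(A_J)>\lambda t,\ \Phi(B_J)>\lambda't)\le C/((1+\lambda)(1+\lambda'))$. Together with (b), applied to the two halves of $J$, this gives
\begin{equation}\label{eq:mom}
\bE\big[(W_t(A_J)W_t(B_J))^{1+\delta}\big]\le C,\qquad\bP\big(A_J\ge r(t),\,B_J\ge r(t)\big)\ge c .
\end{equation}

A \emph{survival function} is a function $f_u=K_{u,H}g$, $|u|\le H$, where $g\ge0$ is bounded and nondecreasing and $g(r(H))>0$. Constants in estimates for $f$ may also depend on $g$ and $H$. For $x>0$, let $\bP^f_{u,x}$ be the law of $Y=x+X-X_u$ on $[u,H]$, weighted by $g(Y_H)\1_{\{\inf Y\ge0\}}/f_u(x)$.

\begin{lemma}\label{lem:surv}
Let $f$ and $w$ be survival functions of the same family in $\cC_\eta$.
\begin{itemize}
\item[(i)] If $|u|,|u'|\le H/2$ and $|u-u'|\le t\le H/4$, then $f_u(x+y)\le CW_t(y)f_{u'}(x\vee r(t))$ for all $x,y$.
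\item[(ii)] If $t\le R(a-u)$, then $K_{u,a}[f_a(\cdot\vee r(t))]\le Cf_u$.
\item[(iii)] If $0\le u<v\le H/2$, then $\bP^f_{u,x}(\Phi(|Y_v-x|)>\lambda(v-u))\le C\lambda^{\gamma-1}$.
\item[(iv)] The ratio $w_u(x)/f_u(x)$ is bounded on $[0,H/2]\times(0,\infty)$, and it converges as $(u,x)\to(0,0)$ in this set.
\end{itemize}
\end{lemma}

The proof is in Appendix \ref{app:B}.

\subsection{A regularity lemma}

Put $z_0:=\eta/2$. A \emph{line} is a collection of families of L\'evy triplets $L^z=L+zN$, $z\in[0,z_0]$, where $L\in\cC_{\eta/2}$ and the $N_u$ are signed triplets with $\|N_u\|\le1$. We call a function $p$ on $[0,z_0]$ \emph{tame} if for each integer $m\ge1$ there is a holomorphic function $e_m$ on $\{|z|<\frac14\}$ with
\[
|e_m|\le\exp(Cm^4)\ \text{ on }\{|z|<\tfrac14\},\qquad|p-e_m|\le C2^{-\delta m}\ \text{ on }[0,z_0].
\]

\begin{lemma}\label{lem:tame}
Along every line, the elementary probability \eqref{eq:elem} is tame. The constants do not depend on the line, on $x,y$, or on the interval $J$ of length at most $2H$.
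\end{lemma}

The proof is in Appendix \ref{app:C}. We use two properties of tame functions.

First, \emph{a tame function is $C^2$, with $|p'|+|p''|\le C$.} Indeed, $z_0\le\frac18$, so $e_{m+1}-e_m$ is within $2^{-m}$, in $C^2[0,z_0]$, of its Taylor polynomial of degree $Cm^4$. This polynomial is $O(2^{-\delta m})$ on $[0,z_0]$. By Markov's inequality for polynomials its $C^2$ norm is $O(m^{16}2^{-\delta m})$, which is summable.

Second, suppose that for each $k\ge2$ a function $p$ is within $Ck^{-\delta}$ of a finite linear combination of uniformly tame functions, or of products of two such functions, whose coefficients have total modulus at most $k^C$. \emph{Then $p$ is tame.} To see this, take $k\approx2^{cm}$ with $c$ small.

For $J=[a,b]$ of length $t\le2H$, consider the functionals
\begin{equation}\label{eq:F}
F_J=\varphi(X_b-X_a)\1_{\{\inf_J(X-X_a)\ge-x\}}\qquad\text{or}\qquad F_J=\varphi^+(A_J)\varphi^-(B_J),
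\end{equation}
where $\varphi,\varphi^\pm$ are nondecreasing and lie between $0$ and $W_t$.

\begin{lemma}\label{lem:pert}
Along every line, $\bE F_J$ is tame. Moreover, for $L,L'\in\cC_{\eta/2}$:
\begin{itemize}
\item[(i)] $|\bE^LF_J-\bE^{L'}F_J|\le C\sup_{u\in J}\|L_u-L'_u\|$;
\item[(ii)] for the first functional in \eqref{eq:F} and $|\sigma|\le t$,
\[
|\bE^LF_{J+\sigma}-\bE^LF_J|\le C(|\sigma|/t)^\delta\sup_{u\in J\cup(J+\sigma)}\|L_u-L^0\| .
\]
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:basic}(a) and \eqref{eq:mom}, truncating $\varphi,\varphi^\pm$ at height $k$ changes $\bE F_J$ by $O(k^{-\delta})$. The truncated functions are uniform limits of nondecreasing step functions. Since $A_J-B_J=X_b-X_a$ has no atoms,
\begin{equation}\label{eq:AB}
\begin{split}
\bP(A_J>x,B_J>y)=1&-\bP(A_J\le x,\,A_J-B_J\le x-y)\\
&-\bP(B_J\le y,\,A_J-B_J\ge x-y).
\end{split}
\end{equation}
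The last two terms are elementary probabilities for the reflected and for the reversed family. So $\bE F_J$ is within $Ck^{-\delta}$ of a combination of constants and elementary probabilities with total weight $Ck^2$. This proves tameness.

(i) Let $\ep$ be the supremum. If $3\ep>z_0$ the claim is trivial. Otherwise, by \eqref{eq:dec}, the lines $L+zN^-/(3\ep)$ and $L'+zN^+/(3\ep)$ agree on $J$ at $z=3\ep$. Apply the bound on the first derivative to both.

(ii) On a line, put $e(z):=\bE^{L^z}F_{J+\sigma}-\bE^{L^z}F_J$. Evaluate both functionals on the same path. Lemma \ref{lem:basic}(a), property (S) with $\lambda=C(|\sigma|/t)^{1/2}$, and the truncation above give $|e|\le C(|\sigma|/t)^\delta$. Since $|e''|\le C$, Landau's interpolation inequality gives $|e'|\le C(|\sigma|/t)^{\delta/2}$. For the constant family $L^0$ the difference vanishes. Now join $L^0$ to $L$ by two lines as in (i). If $3\ep>z_0$, use the bound on $|e|$ directly.
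\end{proof}

We will apply the lemma in the following form. Let two families in $\cC_{\eta/2}$ differ, by at most $\ep$ in norm, only on a block $[a,b]\subset[-H/2,H/2]$ of length $t\le H/4$. Let $f,f'$ be their survival functions for the same $g$. By Lemma \ref{lem:surv}(i), we may take $\varphi(y)=c\,f_b(x+y)/f_a(x\vee r(t))$ in \eqref{eq:F}. Using also Lemma \ref{lem:surv}(ii), and exchanging $f$ and $f'$, we obtain
\begin{equation}\label{eq:block}
|f_a-f'_a|\le C\ep f_a(\cdot\vee r(t)),\qquad\quad|\log(f_u/f'_u)|\le C\ep\ \text{ on }(0,\infty)\ \text{ if }u\le a-t/2 .
\end{equation}
If on $[a,b]$ the two families are $(L_u)$ and $(L_{u+\sigma})$, then $\ep$ may be replaced by the bound in Lemma \ref{lem:pert}(ii).

\subsection{Splitting at the supremum}\label{sec:split}

Here we prove Theorem \ref{thm:split}. We return to the family of Section \ref{sec:setup}. The interval $[0,1]$ is covered by finitely many intervals on which Lemma \ref{lem:basic} applies, each with its own $L^0$. By parts (c) and (d) and independence, $K^\pm1>0$ on $(0,\infty)$, and $A_J,B_J$ have no atoms. Hence the suprema over adjacent intervals are a.s.\ different, the supremum over $J$ is attained at a single time, and $G_J$ has no atoms. By independence, for $I=[a,b]\subset J=[s,u]$,
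\begin{equation}\label{eq:three}
\bE\big[g^+(A_J)g^-(B_J);\,G_J\in I\big]=\bE\big[K^+_{s,a}g^+(A_I)\,K^-_{b,u}g^-(B_I)\big].
\end{equation}

Fix $t\in(0,1)$. Take $L^0=L_t$, and take $H$ so small that $[t-2H,t+2H]\subset J$ and $\omega_t(2H)\le\eta/2$. With time measured from $t$, forwards and backwards respectively,
\[
f^-_b:=K^-_{b,1}1\qquad\text{and}\qquad f^+_a:=K^+_{0,a}1
\]
are survival functions. For $I=[a,b]$ near $t$, of small length $\sigma$, Lemma \ref{lem:surv}(i), \eqref{eq:mom} and \eqref{eq:three} give
\begin{equation}\label{eq:mid}
f^+_a\le CW_\sigma f^+_a(r(\sigma)),\quad f^-_b\le CW_\sigma f^-_b(r(\sigma)),\quad
\mu(I)\ge c\,f^+_a(r(\sigma))f^-_b(r(\sigma))>0 .
\end{equation}

If $g\ge1$ is bounded and nondecreasing, then $K^-_{b,u}g$ is a survival function too. By Lemma \ref{lem:surv}(iv), $K^-_{b,u}g(x)/f^-_b(x)$ has a positive limit as $(b,x)\to(t,0)$ with $b\ge t$.

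The measures $K^-_{t,u}(x,\cdot)/K^-_{t,u}1(x)$, $x\le\frac14$, are tight. Indeed, for $v>t$ close to $t$, the paths with $x-X_v+X_t>\frac12$ carry mass at most $C(v-t)^{1-\gamma}$, by Lemma \ref{lem:surv}(iii). The other paths put mass at most $C_v\bP(|X_u-X_v|>y-1)$ on $(y,\infty)$, because $K^-_{t,v}1\le C_vK^-_{t,u}1$. Hence $n^-_{t,u}$ exists, and so does $n^+_{s,t}$.

Let $I_n(t)$ be the dyadic interval of length $2^{-n}$ that contains $t$, and let $g^\pm\ge1$ be bounded, continuous and nondecreasing. Take $I=I_n(t)$. By \eqref{eq:mom} and \eqref{eq:mid}, $A_I$ and $B_I$ tend to $0$ in probability under the law weighted by $f^+_a(A_I)f^-_b(B_I)/\mu(I)$. Therefore \eqref{eq:three} gives
\[
\frac{\bE[g^+(A_J)g^-(B_J);\,G_J\in I_n(t)]}{\mu(I_n(t))}\longrightarrow n^+_{s,t}(g^+)\,n^-_{t,u}(g^-)\qquad\text{for every }t\in(s,u).
\]
A measure whose dyadic derivative with respect to $\mu$ is finite everywhere is absolutely continuous, with that derivative as its density. This proves Theorem \ref{thm:split}.

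\subsection{Existence of the Wiener-Hopf factorization}\label{sec:ac}

We prove Theorem \ref{thm:ac} by comparing the masses which $\mu$ gives to the two halves of a dyadic interval. As in the study of stationary processes in \cite{SS}, the comparison is made by shifting time. Fix $t$, $L^0$ and $H$ as above, and move the time origin to $t$.

\step1 Let $[a,b]\subset[-2\sigma,2\sigma]$ have length $\sigma\le H/32$, and put $J_k:=[-2^k\sigma,2^k\sigma]$. For a family $L'$ obtained by modifying $L$ on $[-H/4,H/4]$ within distance $\eta/2$ of $L^0$, let $\Pi(L')$ be the probability that its overall supremum is attained in $[a,b]$. The estimates \eqref{eq:mid} hold uniformly for these families. We claim that
\begin{equation}\label{eq:Pi}
|\log\Pi(L')-\log\Pi(L'')|\le C\sup_u\|L'_u-L''_u\|
\end{equation}
if $L'$ and $L''$ differ only on $J_2$, or only on $J_{k+1}\setminus J_k$ for some $k\ge2$.

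In the second case, apply the second estimate of \eqref{eq:block} to each of the two blocks, and use \eqref{eq:three}. In the first case, change the family in three stages. On $[a,b]$ use Lemma \ref{lem:pert}(i) and \eqref{eq:mid}. On $[b,4\sigma]$ and on $[-4\sigma,a]$ use the first estimate of \eqref{eq:block}, followed by \eqref{eq:mom} and \eqref{eq:mid}.

\step2 Let $I'=[a,b]$ and $I''=I'+\sigma$ be the halves of $I_n(t)$, with $n$ large. Let $k_*$ be the largest integer with $T:=2^{k_*}\sigma\le H/4$. We show that
\begin{equation}\label{eq:key}
\Big|\log\frac{\mu(I'')}{\mu(I')}\Big|\le C\sigma^\delta+C\sum_{k=1}^{k_*}2^{-\delta k}\omega_t(2^{k+2}\sigma).
\end{equation}
Let $L^{(k)}_u$ equal $L_{u+\sigma}$ on $J_k$ and $L_u$ elsewhere. We have $\Pi(L)=\mu(I')$. By \eqref{eq:Pi}, passing from $L$ to $L^{(2)}$ changes $\log\Pi$ by at most $C\omega_t(8\sigma)$. Passing from $L^{(k)}$ to $L^{(k+1)}$ shifts the family by $\sigma$ on two blocks of length $2^k\sigma$. By the shifted form of \eqref{eq:block}, this changes $\log\Pi$ by at most $C2^{-\delta k}\omega_t(2^{k+2}\sigma)$.

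Finally, $\Pi(L^{(k_*)})$ and $\mu(I'')$ are both given by \eqref{eq:three} for the shifted family, with $I=I'$ and $J=[-T,T]$. For the former $(g^+,g^-)=(f^+_{-T},f^-_T)$, and for the latter $(g^+,g^-)=(f^+_{-T+\sigma},f^-_{T+\sigma})$. By (S), these data differ by at most $C\sigma^\delta$ uniformly. Their values at $r(H/4)$ are at least $c$. By Lemma \ref{lem:surv}(ii), the two probabilities therefore have ratio $1+O(\sigma^\delta)$. This proves \eqref{eq:key}.

\step3 Return to the original time variable. Let $Z_n(t):=2^n\mu(I_n(t))$ and $d_n:=Z_{n+1}/Z_n-1$. On the two halves of $I_n(t)$, $d_n$ takes the values $\pm(\mu(I')-\mu(I''))/\mu(I_n(t))\in(-1,1)$. By \eqref{eq:key} and Young's convolution inequality,
\[
D_2\subset\mathcal E:=\Big\{t:\ \sum_nd_n(t)^2<\infty\Big\}.
\]
We conclude by the argument of Kabanov, Liptser and Shiryaev \cite{KLS}. The $d_n$ are martingale differences under Lebesgue measure, and the $d_n-d_n^2$ are martingale differences under $\mu$. In both cases the conditional variance is at most the predictable quantity $d_n^2$. Hence $\sum d_n$ converges a.e.\ on $\mathcal E$ for both measures, and there $Z_n=\prod_{j<n}(1+d_j)$ has a limit in $(0,\infty)$.

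The limit $Z_\infty$ is the density of the absolutely continuous part of $\mu$, and the singular part is carried by $\{Z_n\to\infty\}$. So the two measures are equivalent on $\mathcal E$. If $D_2=(0,1)$, then \eqref{eq:WH} holds with $U^+_{s,t}=Z_\infty(t)n^+_{s,t}$ and $U^-_{t,u}=n^-_{t,u}$. This proves Theorem \ref{thm:ac}.

For later use, note that $\sqrt{Z_n}\big/\prod_{j<n}\frac12(\sqrt{1+d_j}+\sqrt{1-d_j})$ is a positive martingale under Lebesgue measure. Its denominator tends to $0$ off $\mathcal E$, so
\begin{equation}\label{eq:zero}
Z_\infty=0\quad\text{Lebesgue-a.e. off }\mathcal E .
\end{equation}

\subsection{Identification of the factors}\label{sec:dini}

We now prove Theorem \ref{thm:dini}. Fix $t\in D_1$ and move the time origin to $t$. We omit the sign $\pm$ when both cases are treated alike. Write $K_v$ for the passage operator of the frozen process over a time $v$, so that $V:=V_t=\int_0^\infty e^{-v}K_v1\,dv$.

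\step1 \emph{If the family equals $L^0$ near $0$ and $f$ is a survival function, then for small $u\ge0$ the ratio $f_u(x)/V(x)$ lies between positive constants, and it converges as $(u,x)\to(0,0)$.}

After decreasing $H$, we may assume that the family equals $L^0$ on $[0,H]$. For each $v>0$, $K_v1(x)/K_H1(x)$ converges as $x\downarrow0$, by Lemma \ref{lem:surv}(iv). By Lemma \ref{lem:basic}(b),(c), this ratio is at most $C(1\vee v^{-\gamma})$. So $V/K_H1$ lies between positive constants and converges at $0$. By (S) and Lemma \ref{lem:surv}(ii),
\[
0\le K_{H-u}1-K_H1=K_{H/2}\big(K_{H/2-u}1-K_{H/2}1\big)\le Cu^\delta K_H1 .
\]
It remains to apply Lemma \ref{lem:surv}(iv) to $f_u/K_{H-u}1$.

In particular, the limits $\bar q^\pm_v:=\lim_{x\downarrow0}K^\pm_v1(x)/V^\pm(x)$ exist, and $\int_0^\infty e^{-v}\bar q^\pm_v\,dv=1$ by dominated convergence.

\step2 Let $\kappa_n:=\bE[V^+(A_I)V^-(B_I)]$, computed for the frozen process with $|I|=2^{-n}$. We claim that $2^n\kappa_n\to1$. By Step 1 and the argument at the end of Section \ref{sec:split}, the frozen process satisfies
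\[
\bP\big(G_{[0,T]}\in I_n(v)\big)/\kappa_n\longrightarrow\bar q^+_v\,\bar q^-_{T-v}\in(0,\infty)\qquad\text{for all }0<v<T .
\]
A finite measure has a finite dyadic derivative at almost every point, so $2^n\kappa_n$ has a finite limit $\kappa$. The derivative is then finite everywhere, and $G_{[0,T]}$ has density $\kappa\bar q^+_v\bar q^-_{T-v}$. Integrating over $v$, and then against $e^{-T}dT$, gives $\kappa=1$.

\step3 Let $L^{[k]}$ equal $L^0$ on $[-2^{-k},2^{-k}]$ and $L$ elsewhere, and mark the corresponding objects by $[k]$. By Steps 1 and 2, there are $\ell^\pm_k\in(0,\infty)$ such that
\[
\lim_{x\downarrow0}f^{\pm,[k]}_0(x)/V^\pm(x)=\ell^\pm_k,\qquad\lim_{n\to\infty}2^n\mu^{[k]}(I_n(t))=\ell^+_k\ell^-_k .
\]
Put $\ep_k:=\sum_{j\ge k}\omega_t(2^{-j})$, which tends to $0$ because $t\in D_1$. By (S), $f^{\pm,[j]}_0(x)\to f^\pm_0(x)$ for each $x>0$. Summing \eqref{eq:block} over the blocks $[2^{-j-1},2^{-j}]$, $j\ge k$, and summing \eqref{eq:Pi} with $\sigma=2^{-n}$, we get
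\[
\big|\log\big(f^\pm_0(x)/f^{\pm,[k]}_0(x)\big)\big|\le C\ep_k,\qquad
\big|\log\big(\mu(I_n(t))/\mu^{[k]}(I_n(t))\big)\big|\le C\ep_k
\]
for all $x>0$, all large $k$ and $n\ge k+2$. Hence $f^\pm_0(x)/V^\pm(x)$ tends to a limit $\ell^\pm\in(0,\infty)$, and $Z_n(t)\to\ell^+\ell^-$. Thus $U^\pm=\ell^\pm n^\pm$, and Theorem \ref{thm:dini} follows from Theorems \ref{thm:split} and \ref{thm:ac}.

\subsection{Sharpness of the conditions}

Finally we prove Theorem \ref{thm:sharp}. Let $L^0=(0,0,|y|^{-1-\alpha}dy)$. The families with L\'evy density $\sa(u,y)|y|^{-1-\alpha}$, where $\sa$ is even in $y$ and $|\sa-1|\le\eta$, belong to $\cC_\eta$. This collection is invariant under stable scaling. Hence the preceding lemmas hold for it with every $H$ and with $\Phi$ a multiple of $x^\alpha$. When $g\equiv1$, the constants depend only on $\alpha$.

\step1 \emph{A random construction.} Fix $\theta\in C_c^\infty(0,1)$ with $|\theta|\le1$, $\int_0^1\theta=0$ and $\vartheta:=\int_0^{1/2}\theta>0$. For $I=[a,b]$ let $\theta_I(u):=\theta((u-a)/(b-a))$. Let $\chi\in C_c^\infty(\bR\setminus\{0\})$ be even, with $0\le\chi\le1$, and with $\chi=1$ on $\{1/\Lambda\le|y|\le\Lambda\}$. Put $\ep_n:=\ep_*\omega(2^{-n})/\omega(1)$. The constants $\Lambda$ and $\ep_*$ will be chosen in Step 2.

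Let $\mathcal N$ be an arithmetic progression of positive integers so sparse that the functions $\chi(2^{n/\alpha}y)$, $n\in\mathcal N$, have disjoint supports. Define
\[
\sa(u,y):=1+\sum_{n\in\mathcal N}\ep_n\,\chi(2^{n/\alpha}y)\sum_{|I|=2^{-n}}\zeta_I\,\theta_I(u).
\]
Here $I$ runs over the dyadic subintervals of $[0,1]$ at distance at least $4|I|$ from $\{0,1\}$, and the $\zeta_I\in\{0,1\}$ are independent fair coins. Since $\omega$ is concave, $\omega(2^{-n})(1\wedge2^n\rho)\le\omega(\rho)$. So $\sa$ has the regularity stated in the theorem if $\ep_*$ is small. By monotonicity, $\sum_{n\in\mathcal N}\ep_n^2=\infty$.

\step2 \emph{Whatever the other coins are, flipping $\zeta_I$ changes $\mu(I')/\mu(I)$ by at least $c_1\ep_n$.} Here $|I|=2^{-n}$, and $I',I''$ are the left and right halves of $I$.

Rescale $I$ to $[0,1]$. Let $L$ be the family with $\zeta_I=0$, and let $N_u:=(0,0,\theta(u)\chi(y)|y|^{-1-\alpha}dy)$. Along the line $L+zN$, the ratio in question is
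\[
p(z)=\frac{\bE[f^+(A_I)f^-(B_I);\,G_I\in I']}{\bE[f^+(A_I)f^-(B_I)]}.
\]
The functions $f^\pm$ do not depend on $z$. We normalize them by $f^\pm(r(1))=1$, so that $f^\pm\le CW_1$. The denominator is then tame and bounded below.

The numerator is tame as well. By truncation, it suffices to treat $\bP(A_I>x,B_I>y,G_I\in I')$. This equals $\bP(D^+>D^-)$ minus the first elementary probability in \eqref{eq:AB}, where
\[
D^+:=\Big(\sup_{I'}X\Big)\vee(X_0+x)-X_{1/2},\qquad D^-:=\Big(\sup_{I''}X\Big)\vee(X_1+y)-X_{1/2}.
\]
These variables are independent, and the values of their distribution functions are elementary probabilities. Moreover, $Q(D^-;1/k)\le Ck^{-\delta}$, and $D^-$ is within $k$ of $\{0,y\}$ outside an event of probability $Ck^{-\alpha}$. A Riemann sum of mesh $1/k$ therefore approximates $\bP(D^+>D^-)$ within $Ck^{-\delta}$ by $O(k^2)$ products of two tame functions. We conclude that $|p''|\le C_2$, where $C_2$ depends only on $\alpha$.

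Let $\tilde p(z)$ be the same ratio, with the same $f^\pm$, for the family $(1+z\theta(u))L^0$. This is the stable process under a time change that fixes $0$ and $1$ and maps $\frac12$ to $\frac12+z\vartheta$. For the stable process $G_I$ has the arcsine law. By Theorem \ref{thm:split} and Lemma \ref{lem:basic}(b),
\[
\tilde p(z)-\tilde p(0)\ge c\,\bP^{L^0}\big(\tfrac12<G_I<\tfrac12+z\vartheta,\ A_I\ge r(1),\ B_I\ge r(1)\big)\ge c_3z .
\]
Put $z_*:=\min\{\eta/4,\ c_3/(4C_2)\}$, which depends on neither $\Lambda$ nor $\ep_*$.

For $z\le z_*$, replacing $L+zN$ by $L^0+zN$ on $I$ changes the ratio by at most $C\ep_*$, by tameness along the line that joins them. The processes of $L^0+zN$ and $(1+z\theta)L^0$ can be given the same jumps in $\{1/\Lambda\le|y|\le\Lambda\}$. Their uniform distance then tends to $0$ in probability as $\Lambda\to\infty$. By truncation and Lemma \ref{lem:basic}(d), the difference of the two ratios tends to $0$, uniformly in $f^\pm$.

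We can thus fix $\Lambda$ and $\ep_*\le z_*$ so that $|p-\tilde p|\le c_3z_*/4$ on $[0,z_*]$. Then $p'\ge c_3/2$ at some point of $[0,z_*]$, and hence $p'\ge c_3/4$ on all of it. This gives $p(\ep_n)-p(0)\ge c_1\ep_n$ with $c_1=c_3/4$.

\step3 \emph{Singularity.} Write $\mathbf P$ for the law of the coins. Fix $t\in(0,1)$. By Step 2, $\mathbf P(|d_n(t)|\ge c_1\ep_n)\ge\frac12$ for all large $n\in\mathcal N$. The variables
\[
S_m:=\sum_{n\in\mathcal N,\,n\le m}\ep_n^2\1_{\{|d_n(t)|\ge c_1\ep_n\}}\Big/\sum_{n\in\mathcal N,\,n\le m}\ep_n^2
\]
lie in $[0,1]$ and have mean at least $\frac12-o(1)$. So $\mathbf P(\limsup S_m\ge\frac14)\ge\frac13$, which gives $\mathbf P(t\notin\mathcal E)\ge\frac13$. By \eqref{eq:zero}, for every interval $J\subset[0,1]$, the Lebesgue measure of $J\cap\{Z_\infty=0\}$ has mean at least $|J|/3$.

Flipping one coin multiplies the jump intensity by a factor bounded away from $0$ and $\infty$, on a set of finite intensity. This replaces the law of $X$, and hence $\mu$, by an equivalent measure. So $\{Z_\infty=0\}$ changes only by a null set. By Kolmogorov's zero-one law, $\mathbf P$-a.s.\ we have $|J\cap\{Z_\infty=0\}|\ge|J|/3$ for all $J$ with rational endpoints. By the Lebesgue density theorem, $Z_\infty=0$ a.e., that is, $\mu$ is singular. Theorem \ref{thm:split} now gives part (i).

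\step4 \emph{Proof of part (ii).} Let $\alpha<1$, and let $X$ be the sum of its jumps, with L\'evy density
\[
\big(1+\omega((u-\tfrac12)_+)\1_{\{y>0\}}\big)|y|^{-1-\alpha}.
\]
Each frozen process is strictly stable and not monotone, and $\omega_t\le C\omega$. Move the origin to $\frac12$, and let $f^{[k]}=f^{-,[k]}$ be as in Section \ref{sec:dini}. The process of $L^{[k+1]}$ is obtained from that of $L^{[k]}$ by adding independent positive jumps during $[2^{-k-1},2^{-k}]$.

By Lemma \ref{lem:surv}(iii), there is $\lambda$ such that $Y_{2^{-k}}\le r(\lambda2^{-k})$ with $\bP^{f^{[k]}}_{0,x}$-probability at least $\frac12$, for all large $k$ and $x\le r(2^{-k})$. With probability at least $c\,\omega(2^{-k})$, one of the added jumps exceeds $r(\lambda2^{-k})$. If both events occur, the new process passes above $x$. Hence
\[
f^-_0(x)\le f^{[k+1]}_0(x)\le\big(1-c\,\omega(2^{-k})\big)f^{[k]}_0(x),\qquad x\le r(2^{-k}).
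\]
For fixed $k$ the ratio $f^{[k]}_0/V^-$ is bounded, and $\sum_k\omega(2^{-k})=\infty$. Part (ii) follows.

\appendix

\section{Proof of Lemma \ref{lem:basic}}\label{app:A}

We use Harris's inequality: increasing functions of independent random variables are positively correlated. By approximation on finite grids, it applies to the infimum and the increment of $X$ over an interval.

\step1 \emph{Part (a).} For a signed triplet $N$, put $\beta(x):=\beta+\int y(\1_{\{|y|\le x\}}-\1_{\{|y|\le1\}})\nu(dy)$ and
\[
[N]_x:=\frac{|\beta(x)|}x+\frac{|\Sigma|}{x^2}+\int\Big(1\wedge\frac{y^2}{x^2}\Big)|\nu|(dy).
\]
Removing the jumps larger than $x$ and applying Doob's inequality gives Pruitt's bound \cite{Pru},
\[
\bP\Big(\sup_J|X-X_a|>x\Big)\le5\int_J[L_u]_x\,du .
\]
The integral in $[N]_x$ is at most a constant times the average of $\int(1-\cos\xi y)|\nu|(dy)$ over $|\xi|\le1/x$. The term $|\beta(x)|/x$ exceeds $|\Im\psi^N(1/x)|$ by at most that integral. Also $\Re\psi^0(\xi)\le2h(x)$ for $|\xi|\le1/x$. Therefore $[N]_x\le C\|N\|/\Phi(x)$.

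Next, $|\beta^0(x)|\le Cxh(x)$ for $x\le1$. Otherwise $|\beta^0(x_n)|=k_n^2x_nh(x_n)$ with $x_n\to0$ and $k_n\to\infty$. At the times $t_n:=1/(k_nh(x_n))$ we would have $X^0_{t_n}=t_n\beta^0(x_n)+o(x_n)$ in probability, and $|t_n\beta^0(x_n)|=k_nx_n$. This contradicts two-sidedness. Hence
\begin{equation}\label{eq:br}
[L_u]_x\le C/\Phi(x)\qquad\text{for all }x>0\text{ and }L\in\cC_{1/4},
\end{equation}
and (a) follows. By \eqref{eq:dec} and Pruitt's bound for $N^\pm$, the processes $X$ and $X^0$, started from $0$ at time $a$, can be coupled so that
\begin{equation}\label{eq:cpl}
\bP\Big(\sup_J|X-X^0|>x\Big)\le C\eta\,t/\Phi(x).
\end{equation}

\step2 \emph{Part (b).} We first show that, for every $R\ge1$,
\begin{equation}\label{eq:up}
\liminf_{t\downarrow0}\bP\big(\pm X^0_t\ge r(Rt)\big)>0 .
\end{equation}
Suppose that $\bP(X^0_{t_n}\ge r(Rt_n))\to0$ with $t_n\downarrow0$. Let $X^n_u:=X^0_{ut_n}/r(Rt_n)$, and let $Z^n$ be $X^n$ with each jump $y$ replaced by $(-1)\vee y\wedge1$. The functions $h$ and $\beta(\cdot)$ of $Z^n$ satisfy $h_n(1)=1/R$, and $|\beta_n(x)|\le Cxh_n(x)$ for $x<1$. So a subsequence of $Z^n$ converges in law to a L\'evy process $Z$, with $h_Z(1)=1/R$ and $|\beta_Z(x)|\le Cxh_Z(x)$ for a.e.\ $x<1$.

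With probability at least $e^{-1/R}$, $X^n$ has no jump below $-1$ before time $1$. On this event $Z^n_1\le X^n_1$, and conditioning on it makes $Z^n_1$ stochastically larger. Hence $\bP(Z_1>1)=0$. By \cite[Theorem 24.7]{Sat}, $Z_u=du-S_u$, where $S$ is a driftless subordinator. As $x\downarrow0$ we have $xh_Z(x)\to0$ and $\beta_Z(x)\to d$, so $d=0$. Also $S\ne0$, because $h_Z(1)>0$.

Since $Z$ has no positive jumps, the rate of jumps of $X^n$ above $1$ tends to $0$. Thus $\limsup_n\bP(X^n_u>0)\le\bP(S_u=0)$ for each $u$. The right-hand side tends to $0$ as $u\to\infty$, which contradicts two-sidedness. The other sign is symmetric, so \eqref{eq:up} holds.

The first claim of (b) follows from \eqref{eq:up}, with $4R$ in place of $R$, and \eqref{eq:cpl}, once $\eta$ and $H$ are small. The second follows from the first by Harris's inequality.

\step3 \emph{The lower bound in (c).} Choose $p<1$ with $\bP(\pm X^0_u<0)\le p$ for small $u$. Let $s\le t$ be small, and let $\mathbf e$ be an independent exponential time of mean $t$. By the classical factorization \cite[Section 45]{Sat}, $\iota:=-\inf_{[0,\mathbf e]}X^0$ is independent of $X^0_{\mathbf e}+\iota$. Moreover, $\iota$ is distributed as the sum of the second coordinates of a Poisson process on $(0,\infty)^2$ with intensity $u^{-1}e^{-u/t}\,du\,\bP(-X^0_u\in dx)$.

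By (a), $\bE(1\wedge|X^0_u|/r(s))\le C(u/s)^{1/3}$ for $u\le s$. So, for a small fixed $c'$, the points with $u\le c's$ contribute at most $r(s)$ with probability at least $\frac12$. There are no points with $u>c's$ with probability at least $c(s/t)^p$. Hence $\bP(\iota\le r(s))\ge c(s/t)^p$.

Let $R':=1\vee2C_0$. By \eqref{eq:up}, $X^0_{\mathbf e}+\iota\ge r(R't)$ with probability at least $c$. By (a), the process stays above $X^0_{\mathbf e}-r(R't)$ for a further time $t$ with probability at least $\frac12$. Therefore
\[
\bP\Big(\inf_{[0,t]}X^0\ge-r(s)\Big)\ge c(s/t)^p .
\]
Together with \eqref{eq:up} and Harris's inequality, this gives $\bP(\inf_{[0,ks]}X^0\ge-r(s/4),\ X^0_{ks}\ge r(4ks))\ge ck^{-p}$ whenever $k\ge1$ and $ks$ is small. Now \eqref{eq:cpl}, with $x=r(s)/2$, yields
\[
K_{a,a+ks}\1_{[r(ks),\infty)}(r(s))\ge ck^{-p}-C\eta k\ge k^{-\gamma},\qquad\gamma:=\tfrac{1+p}2,
\]
if we first fix $k$ large and then take $\eta$ small. Iterate this $j$ times, where $j$ is minimal with $k^js\ge t$. This proves the lower bound, provided $kH$ is small.

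\step4 \emph{The upper bound in (c).} Let $Y:=r(s)+X-X_a$, killed when it becomes negative. Put $\sigma_0:=a$, $t_0:=s$, and
\[
\sigma_{n+1}:=\sigma_n+t_n,\qquad t_{n+1}:=t_n\vee\Phi(Y_{\sigma_{n+1}}).
\]
Let $E_n$ be the event that $Y$ is alive at $\sigma_n$ and $t_j\le t$ for $j<n$. Condition on the past at $\sigma_n$, on $E_n\cap\{t_n\le t\}$. Since $Y_{\sigma_n}\le r(t_n)$, the next step kills $Y$ with probability at least $c$, by (b). By (a), $t_{n+1}/t_n$ exceeds $\lambda$ with probability at most $C/\lambda$. For small $\delta$ this gives $\bE[t_{n+1}^\delta;E_{n+1}]\le(1-c/2)\bE[t_n^\delta;E_n]$. Survival up to $b$ implies $\sum_nt_n\1_{E_n}\ge t$. Its probability is thus at most $t^{-\delta}\sum_n\bE[t_n^\delta;E_n]\le C(s/t)^\delta$.

\step5 \emph{Part (d).} We use three standard facts \cite[Chapter III]{Pet}, \cite[Chapter II]{AZ}. If $Z$ has characteristic function $\phi$, then $Q(Z;\rho)\le C\int_{-1}^1|\phi(\xi/\rho)|\,d\xi$. The reverse inequality holds, with another constant, if $\phi\ge0$. If $Z$ is infinitely divisible, then $Q(Z;\rho)\le Ch_Z(\rho)^{-1/2}$. Since $\Re\psi^{L_u}\ge\frac12\Re\psi^0-1$, they give
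\begin{equation}\label{eq:ess}
Q(X_b-X_a;\rho)\le C\,\Theta(t,\rho)\le\frac C{\sqrt{th(\rho)}},\qquad
\Theta(t,\rho):=\int_{-1}^1e^{-\frac t2\Re\psi^0(\xi/\rho)}d\xi .
\end{equation}
This settles the increment.

For the infimum, assume $s\le t/4$, and put $t':=\sqrt{st}$ and $y:=r(\sqrt{t't})$. The infimum over $[a+t',b]$ contains $X_{a+t'}-X_a$ as an independent summand, so \eqref{eq:ess} applies to it. It differs from the infimum over $J$ only if $X$ oscillates by more than $y$ on $[a,a+t']$, or stays above $X_{a+t'}-y$ on $[a+t',b]$. By (a) and (c), this has probability at most $C(t'/t)^\delta$. The proof is complete.

\section{Proof of Lemma \ref{lem:surv}}\label{app:B}

\textbf{(i)} Put $a:=u\wedge u'$, $\ell:=f_{u'}(r(t))$, and
\[
m(T):=\sup\{f_v(r(T)):\ a\le v\le(a+T)\wedge H\},\qquad S:=\sup_{T\ge t}(t/T)^\gamma m(T)<\infty ,
\]
where $f_v(\infty):=\sup f_v$. By Lemma \ref{lem:basic}(b),(c), we have $\ell\ge c(t/H)^\gamma g(r(H))$, and $\ell\ge c(t/T)^\gamma f_{a+2T}(r(RT))$ for $t\le T\le H/4$. The first bound gives $(t/T)^\gamma m(T)\le C\ell$ for $T>H/4$.

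Let $t\le T\le H/4$ and $v\in[a,a+T]$, and put $V:=4+4\Phi(|X_{a+2T}-X_v|)/T$. By Lemma \ref{lem:basic}(a) and \eqref{eq:R},
\[
f_v(r(T))\le\bE f_{a+2T}(r(VT))\le f_{a+2T}(r(RT))+\bE[m(VT);V>R]\le(T/t)^\gamma(C\ell+S/2).
\]
Hence $S\le C\ell$, and so $f_u(y)\le CW_t(y)f_{u'}(r(t))$.

To finish, we may assume $x\ge r(t)$. If $\Phi(x)\le H/4$, apply the last inequality with $\Phi(x)$ in place of $t$, and note that $W_{\Phi(x)}(x+y)\le CW_t(y)$. Otherwise $f_{u'}(x)\ge f_{u'}(r(H/4))\ge c$, and the claim is trivial.

\medskip\noindent\textbf{(ii)} The left-hand side is at most $f_u+f_a(r(t))K_{u,a}1$. By Lemma \ref{lem:basic}(b), the second term is at most $Cf_u$.

\medskip\noindent\textbf{(iii)} Let $t_j:=2^{-j}(v-u)$, $j\ge1$, and let $\Delta_j$ be the increment over $[u+t_j,u+2t_j]$. By (i), (ii) and Lemma \ref{lem:basic}(a), for $\lambda\ge1$,
\[
\bP^f_{u,x}\big(\Phi(|\Delta_j|)>\lambda t_j\big)\le C\,\bE\big[W_{t_j}(\Delta_j);\ \Phi(|\Delta_j|)>\lambda t_j\big]\le C\lambda^{\gamma-1}.
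\]
Apply this with $2^{j/2}\lambda$ in place of $\lambda$. Outside an event of probability $C\lambda^{\gamma-1}$, we get
\[
|Y_v-x|\le\sum_j2^{-j/4}r(\lambda(v-u))\le r(36\lambda(v-u)).
\]

\noindent\textbf{(iv)} By Lemma \ref{lem:basic}(b), both $f_u$ and $w_u$ are comparable to $K_{u,H}1$. So $\varrho(u,x):=w_u(x)/f_u(x)$ is bounded. Let $m^-\le m^+$ be its lower and upper limits at $(0,0)$, and let $\ep>0$. By (iii), we can fix $x_1>0$ and $T>0$ such that $\varrho(T,y)\in[m^--\ep,m^++\ep]$ for $0<y\le x_1$, and $\bP^f_{u,x}(Y_T>x_1)\le\ep$ for all small $u$ and $x$.

Now let $t\downarrow0$, and consider $0\le u\le t/2$ and $0<x\le r(t)$. By Lemma \ref{lem:basic}(b), $\bP^f_{u,x}(Y_t\ge r(t))\ge c$. By (iii), there is a constant $\lambda$ such that $Y_t\in O_t:=[r(t),r(\lambda t)]$ with probability at least $c/2$. Put
\[
\mathcal A:=\Big\{Y_t\in O_t,\ \inf_{[t,T]}(Y-Y_t)\ge-r(t)\Big\},\qquad
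\pi:=K_{u,t}\1_{O_t}(x)\,\frac{f_t(r(t))}{f_u(x)} .
\]
By (i), $1\ge\pi\ge c_1>0$, where $c_1$ does not depend on $\ep$, $T$ or $t$.

On $\mathcal A$, the path after time $t$ is a surviving path started from $r(t)$, lifted by at most $r(\lambda t)$. By (S), $f_T$ and $w_T$ are uniformly continuous. Also $K_{t,T}1\le C_Tf_t$, by (ii). Therefore, uniformly in $u$ and $x$,
\[
\bP^f_{u,x}(\mathcal A)=\pi+o(1),\qquad\bE^f_{u,x}[\varrho(T,Y_T);\mathcal A]=\pi\,\varrho(t,r(t))+o(1).
\]
Since $\varrho(u,x)=\bE^f_{u,x}\varrho(T,Y_T)$, all these values lie within $C\ep+o(1)$ of the single interval $c_1\varrho(t,r(t))+(1-c_1)[m^-,m^+]$. Hence $m^+-m^-\le(1-c_1)(m^+-m^-)+C\ep$. Letting $\ep\downarrow0$ gives $m^+=m^-$.

\section{Proof of Lemma \ref{lem:tame}}\label{app:C}

For a finite set $\Gamma\subset\bR$, let $\langle\Gamma\rangle_\rho$ be the closed $\rho$-neighborhood of $\{\sum_{v\in\Gamma}k_vv:\ k_v\in\{-1,0,1\}\}$. Elements of $\Gamma$ may be repeated. We need the following result of Arak.

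\begin{theorem}[{\cite[Chapter II, Theorem 3.3]{AZ}; see also \cite[Theorem 4]{GEZ}}]\label{thm:arak}
Let $Z$ have a compound Poisson law with L\'evy measure $\nu$, and let $q=Q(Z;\rho)$. There is a set $\Gamma$ of at most $C(1+|\log q|)$ points such that $\nu(\bR\setminus\langle\Gamma\rangle_\rho)\le C(1+|\log q|)^3$. The constant $C$ is absolute.
\end{theorem}

For complex $z$ the killed evolution is bounded on $L^2(\bR)$, but we have no such bound on measures. We will pass from measures to $L^2$ by adding a small noise, and return by restricting to a set of small Lebesgue measure, which Theorem \ref{thm:arak} provides.

Let $J=[0,t]$ and $X_0=0$, and let $p(z)$ be the probability \eqref{eq:elem} for $L^z$. It suffices to treat $m\ge3$. Put $n:=2^m$ and $t_j:=2^{j-m}t$, and consider the blocks $J_j:=[t_j,t_{j+1})$, $0\le j<m$. The block $J_j$ has length $t_j$. In Steps 1--3, $z\in[0,z_0]$ is real.

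\step1 \emph{Smoothing.} Replace $L^z$ by $L^0$ on $[0,t_0]$. By Lemma \ref{lem:basic}(a) and (S), this changes $p(z)$ by $O(n^{-\delta})$.

The function $\Theta(t_j,\cdot)$ of \eqref{eq:ess} is continuous, with limits $0$ at $0$ and $2$ at $\infty$. Let $\rho_j$ be the smallest solution of $\Theta(t_j,\rho)=1/n$. Then $\rho_0\le\rho_1\le\dots$, and by \eqref{eq:ess},
\begin{equation}\label{eq:rho}
Q(X_{t_j};\rho_j)\le C/n,\qquad t_j/\Phi(\rho_j)\le Cn^2 .
\end{equation}
At each time $t_j$, $j<m$, add to $X$ an independent jump that is uniform on $[0,\rho_j]$. The event in \eqref{eq:elem} changes only if some $\inf_{J_j}X$ is within $m\rho_j$ of $-x$, or if $X_t$ is within $m\rho_{m-1}$ of $y$. These variables contain $X_{t_j}$ and $X_{t_{m-1}}$, respectively, as independent summands. So the error is $O(m^2/n)$.

\step2 \emph{The structure of the jumps.} Let $\nu_u$ and $\nu^N_u$ be the measures in $L_u$ and $N_u$, and put $\bar\nu_j:=\int_{J_j}(\nu_u+|\nu^N_u|)\,du$. By the definition of the norm,
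\[
\int(1-\cos\xi y)\,\bar\nu_j(dy)\le3t_j\big(1+\Re\psi^0(\xi)\big).
\]
Let $Z$ be compound Poisson with L\'evy measure $\frac1{12}(\bar\nu_j(dy)+\bar\nu_j(-dy))\1_{\{|y|>\rho_j\}}$. Its characteristic function is at least $\exp(-\frac{t_j}2(1+\Re\psi^0))$. Hence $Q(Z;\rho_j)\ge c\,\Theta(t_j,\rho_j)=c/n$. Theorem \ref{thm:arak} gives a set $\Gamma_j$, independent of $z$, such that
\[
\#\Gamma_j\le Cm,\qquad\bar\nu_j(E_j)\le Cm^3,\qquad\text{where }E_j:=\bR\setminus\langle\Gamma_j\rangle_{\rho_j}.
\]
Call a jump of the original process during $J_j$ \emph{exceptional} if its size belongs to $E_j$.

\step3 \emph{Localization.} By \eqref{eq:br} and \eqref{eq:rho}, the expected number of jumps of modulus greater than $\rho_j$ during $J_j$ is $O(n^2)$. The rest of the increment over $J_j$ has mean $O(n^2\rho_j)$ and variance $O(n^2\rho_j^2)$. So, outside an event of probability $O(m/n)$, every block $J_j$ has at most $n^3$ such jumps and a remainder of modulus at most $n^3\rho_j$.

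In that case, for each $j$, the position just before $t_{j+1}$, minus $X_{t_0}$ and minus the exceptional jumps so far, lies in
\[
S_j:=\Big\{\sum_{i\le j}\sum_{v\in\Gamma_i}k_{i,v}\,v:\ k_{i,v}\in\mathbb Z,\ |k_{i,v}|\le n^4\Big\}+[-n^4\rho_j,n^4\rho_j].
\]
This set has Lebesgue measure $|S_j|\le\exp(Cm^3)\rho_j$. Let $e_m(z)$ be the probability that the modified process satisfies both the event in \eqref{eq:elem} and these $m$ constraints. We have shown that $|p-e_m|\le C2^{-\delta m}$ on $[0,z_0]$.

\step4 \emph{Holomorphic extension.} First impose the barrier, after $t_0$, only on a finite grid that contains the $t_j$. Condition on the path up to $t_0$, whose law does not depend on $z$, and on the exceptional jumps. The conditional probability is the total mass of a measure. This measure is obtained from the point mass at $X_{t_0}$ by applying the following operations for $j=0,\dots,m-1$.
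\begin{itemize}
\item Convolution with the uniform law on $[0,\rho_j]$. It maps finite measures to $L^2(\bR)$ with norm $\rho_j^{-1/2}$.
\item A finite product of translations, multiplications by indicators, and the Fourier multipliers $\exp(-\int\tilde\psi^z_u\,du)$ over the grid intervals in $J_j$. Here
\[
\tilde\psi^z_u(\xi):=\psi^{L_u}(\xi)+z\psi^{N_u}(\xi)-\int_{E_j}(1-e^{i\xi y})(\nu_u+z\nu^N_u)(dy).
\]
\item Restriction to a translate of $S_j$. It maps $L^2(\bR)$ to finite measures with norm at most $|S_j|^{1/2}$.
\end{itemize}
For complex $|z|<\frac14$, since $\eta\le\frac14$,
\[
\Re\big(\psi^{L_u}+z\psi^{N_u}\big)\ge\Re\psi^0-\tfrac12\big(1+\Re\psi^0\big)\ge-\tfrac12 .
\]
So the second operation is holomorphic in $z$, and its norm on $L^2(\bR)$ is at most $\exp(1+2\bar\nu_j(E_j))$, whatever the grid. Each block thus contributes a factor $\exp(Cm^3)$, and the conditional probability extends holomorphically with modulus at most $\exp(Cm^4)$.

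The exceptional jumps form a Poisson process whose intensity $\Lambda^z$ is affine in $z$. Its law is $e^{-\Lambda^z(J\times\bR)}\sum_k(\Lambda^z)^{\otimes k}/k!$. This expression is holomorphic in $z$, with total variation at most $\exp(2\sum_j\bar\nu_j(E_j))\le\exp(Cm^4)$. After integration we obtain a holomorphic function on $\{|z|<\frac14\}$ that is bounded by $\exp(Cm^4)$, uniformly over the grids.

Finally, let the grids increase to a dense set. On $[0,z_0]$ these functions converge to $e_m$. By Vitali's theorem, $e_m$ extends holomorphically to the disc with the same bound. The proof is complete.

\end{document}
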